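\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bn}{\mathbb{N}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\s}{\sigma}
\newcommand{\p}{\phi}
\newcommand{\g}{\gamma}
\newcommand{\e}{\epsilon}

\begin{document}

\title[Polynomial entropy in the Szeg\H{o} class]
{On large polynomial entropy in the Szeg\H{o} class:\\ a fourth moment proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\p_n$ be the orthonormal polynomials of a Szeg\H{o} measure $\s$ on the
unit circle. Denisov and Kupin proved that the estimate
$$
\int_\bt|\p_n|^2\log|\p_n|\,d\s=o(\sqrt n)
$$
cannot be improved. We give a short proof of their theorem. The Schur
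parameters are given by a formula, and the entropy is estimated from below by
applying the Cauchy--Schwarz inequality to the orthogonal expansion of
$\p_n^2$. The resulting measure is absolutely continuous, which Denisov and
Kupin conjectured to be possible.
\end{abstract}

\maketitle

\section{Introduction}

Let $\s$ be a probability measure with infinite support on the unit circle
$\bt$. We denote by $\p_n$ its orthonormal polynomials, by $\Phi_n$ the monic
ones, and by $\g_n$ its Schur parameters; see Simon \cite[Ch.~1]{Si}, whose
$\alpha_n$ is our $-\g_n$. Write $d\s=\s'dm+d\s_s$, where $m$ is the normalized
Lebesgue measure and $\s_s$ is singular. The Szeg\H{o} class $(S)$ consists of
the measures with $\log\s'\in L^1(m)$.

How large can the entropy integrals
$$
\e_n(\s)=\int_\bt|\p_n|^2\log|\p_n|\,d\s
$$
be for $\s\in(S)$? They converge if the weight is smooth and positive, and the
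same was once expected for the whole class. For Szeg\H{o} weights on an
interval, Beckermann et al.\ \cite{BMRW} obtained one half of the expected
asymptotics. Denisov and Kupin \cite{DK} showed that convergence fails in $(S)$,
and that the elementary bound $\e_n=o(\sqrt n)$ is the best possible.
Later work dealt with smaller classes. The sharp order for the Steklov class is
$\log n$ (Aptekarev, Denisov and Tulyakov \cite{ADT}), and the entropies
converge for Muckenhoupt $A_2$ weights (Alexis, Aptekarev and Denisov
\cite{AAD}; see also Denisov and Rush \cite{DR}).

The purpose of this note is a short proof of the result of Denisov and Kupin.

\begin{theorem}\label{t1}
Let $h:\bn\to\br_+$ tend to zero. There are $\s\in(S)$ and integers
$M_1<M_2<\dots$ such that
\begin{equation}\label{main}
\e_{M_k}(\s)\ge h(M_k)\sqrt{M_k},\qquad k=1,2,\dots
\end{equation}
Moreover, $\s$ can be taken absolutely continuous, with real Schur parameters
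of arbitrarily small $\ell^2$ norm.
\end{theorem}

The first assertion is \cite[theorem 1.1]{DK}. (It is written there with an
equality sign, and what is proved is the lower bound \eqref{main}. For exact
equality, see remark \ref{r-eq}.) That $\s$ can be absolutely continuous is
conjectured in \cite[section 1]{DK}. We know of no earlier proof of this
conjecture, and of no proof of \eqref{main} besides the original one. The two
corollaries of \cite{DK}, on general gauges and on the interval, are recovered
in section \ref{s3}, also with absolutely continuous measures.

Two ideas are taken from \cite{DK}. One is to work with successive blocks of
Schur parameters of small $\ell^2$ norm. The other is to use positive parameters
to raise $\p_n(1)$ to $e^{c\sqrt n}$ in such a way that
$\sum_{j\le n}\p_j(1)^2$ is comparable to its last term. In \cite{DK} these
parameters come from a recursively defined tower of scales. A point mass is then
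inserted at $z=1$, and its effect is computed by the Geronimus formula. Each
insertion changes the polynomials built earlier, so a stability argument and a
weak limit of measures are needed to finish.

Here we follow the positive parameters by their mirror image with the opposite
sign. Then even $\sum_{j\le 2n}\p_j(1)^2$ is comparable to $\p_n(1)^2$, and this
forces $\int|\p_n|^4d\s$ to be large. The lower bound for $\e_n$ that results
involves only the first $2n$ Schur parameters and holds for \emph{every} choice
of the remaining ones. The blocks can therefore be written one after another,
with no point masses, approximation or passage to a limit.

\section{Preliminaries and the main lemma}\label{s2}

We use the following textbook facts.

\begin{itemize}
\item Every sequence $\{\g_j\}_{j\ge0}$ in the open unit disk is the sequence of
Schur parameters of a unique $\s$ (Verblunsky's theorem,
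\cite[theorem 1.7.11]{Si}). Our parameters will be real, and we write
$$
\g_j=\tanh a_j,\qquad a_j\in\br .
$$

\item In this notation the Szeg\H{o} recurrence \cite[theorem 1.5.2]{Si} reads
$$
\p_{j+1}=z\p_j\cosh a_j+\p_j^*\sinh a_j,\qquad \p_0=1,
$$
where $\p_j^*(z)=z^j\overline{\p_j(1/\bar z)}$. Since $\p_j^*(1)=\p_j(1)$ and
$|\p_j^*|=|\p_j|$ on $\bt$, induction gives
\begin{equation}\label{size}
\p_j(1)=e^{a_0+\dots+a_{j-1}},\qquad
A_j^{-1}\le|\p_j|\le A_j\ \text{ on }\bt,
\end{equation}
where $A_j=e^{|a_0|+\dots+|a_{j-1}|}$.

\item Szeg\H{o}'s theorem \cite[formula (2.3.1)]{Si} states that
\begin{equation}\label{szego}
\int_\bt\log\s'\,dm=\sum_{j\ge0}\log(1-\g_j^2).
\end{equation}
In particular, $\s\in(S)$ if $\sum a_j^2<\infty$.
\end{itemize}

Put $K_n=\sum_{j=0}^n|\p_j(1)|^2$. The first lemma bounds the entropy from below
in terms of one value of the polynomial. Its starting point \eqref{four} is the
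classical extremal property of the Christoffel function, applied to a square.
Passing to a power of the polynomial is a familiar device from the proofs of
Nikol'skii inequalities; see \cite{DP} for their connection with Christoffel
functions.

\begin{lemma}\label{l1}
Let $P$ be a polynomial of degree at most $n$ with $|P|\le B$ on $\bt$, where
$B\ge1$. Then
$$
\int_\bt|P|^2\log|P|\,d\s\ \ge\ \frac{|P(1)|^4}{B^2K_{2n}}\,\log B-\frac12 .
$$
\end{lemma}

\begin{proof}
Expand $P^2=\sum_{j=0}^{2n}c_j\p_j$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{four}
|P(1)|^4\le K_{2n}\sum_{j=0}^{2n}|c_j|^2=K_{2n}\int_\bt|P|^4d\s .
\end{equation}
For $0<y\le B^2$, the inequality $\log(1+1/y)\le1/y$ and the concavity of
$\log(1+y)$ give
$$
1+y\log y\ \ge\ y\log(1+y)\ \ge\ y^2\,\frac{\log(1+B^2)}{B^2}
\ \ge\ y^2\,\frac{2\log B}{B^2}.
$$
This extends to $y=0$ by continuity. Take $y=|P|^2$, integrate, and use
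\eqref{four}.
\end{proof}

{\bf Definition of the $(n,L)$--block.} Suppose that $a_0,\dots,a_{N-1}$ are
given, where $N\ge0$. For $L>0$ and an integer $n>2N$, put
$$
b_t=L\big(n^{-1/2}+t^{-2/3}\big),\qquad t=1,\dots,n.
$$
To append the $(n,L)$--block means to set
\begin{align*}
(a_N,\dots,a_{n-1})&=(b_{n-N},\dots,b_2,b_1),\\
(a_n,\dots,a_{2n-1})&=(-b_1,-b_2,\dots,-b_n).
\end{align*}
Thus $\p_j(1)$ has a peak at $j=n$. The term $n^{-1/2}$ makes the peak high,
and the term $t^{-2/3}$ makes it narrow. Each $b_t$ is used at most twice, so
\begin{equation}\label{cost}
\sum_{j=N}^{2n-1}a_j^2\le4L^2\sum_{t=1}^n\big(n^{-1}+t^{-4/3}\big)\le20L^2 .
\end{equation}

\begin{lemma}\label{l2}
Given real $a_0,\dots,a_{N-1}$ and $L>0$, there is $c>0$ with the following
property. If $n>2N$ and the $(n,L)$--block is appended, then
$$
\e_n(\s)\ge c\sqrt n-\tfrac12
$$
for every choice of $a_{2n},a_{2n+1},\dots$
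\end{lemma}

\begin{proof}
Let $B=A_n$, so that $|\p_n|\le B$ on $\bt$ by \eqref{size}. Since
$a_j\ge L/\sqrt n>0$ for $N\le j<n$,
\begin{equation}\label{high}
\log B\ge\frac{L\sqrt n}{2},\qquad
\p_n(1)=\p_N(1)\,\frac{B}{A_N}\ge\frac{B}{A_N^2}.
\end{equation}
For $j<N$ we have $\p_j(1)\le A_j\le B$. For $N\le j\le2n$ and $t=|j-n|$,
$$
\p_j(1)=\p_n(1)\,e^{-(b_1+\dots+b_t)}\le B\,e^{-Lt^{1/3}} .
$$
Hence $K_{2n}\le CB^2$, where $C=N+\sum_{t\in\mathbb Z}e^{-2L|t|^{1/3}}<\infty$.
Together with \eqref{high}, this yields
\begin{equation}\label{q}
\frac{\p_n(1)^4}{B^2K_{2n}}\ge q:=\frac1{CA_N^8},
\end{equation}
and $q$ depends only on $L$, $N$ and $A_N$. Lemma \ref{l1} with $P=\p_n$ gives
the claim with $c=qL/2$.
\end{proof}

\begin{remark}
Take $N=0$, $L=1/10$ and $a_j=0$ for $j\ge2n$. We get a Bernstein--Szeg\H{o}
measure with $\|\g\|_2<1/2$ and $\e_n\ge c\sqrt n-1/2$, for each $n$ and with an
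absolute constant $c$. This is the lower bound of \cite[remark 2.4]{DK}.
\end{remark}

\section{Proof of theorem \ref{t1} and two corollaries}\label{s3}

\begin{proof}[Proof of theorem \ref{t1}]
Fix $\eta>0$ and let $N_1=0$. At step $k$, the numbers $a_j$ with $j<N_k$ are
already defined. Put
$$
L_k=\eta\,2^{-k}/A_{N_k},
$$
and let $c_k$ be the constant that lemma \ref{l2} provides for these data. Since
$h(n)\to0$, we can choose $M_k>2N_k$ with
$$
c_k\sqrt{M_k}-\tfrac12\ge h(M_k)\sqrt{M_k}.
$$
Append the $(M_k,L_k)$--block and set $N_{k+1}=2M_k$.

This defines all the $a_j$, and hence a measure $\s$. It satisfies \eqref{main}
by lemma \ref{l2}. As $A_j$ is nondecreasing, \eqref{cost} gives
\begin{equation}\label{tail}
\sum_{j\ge N_k}a_j^2\le20\sum_{l\ge k}L_l^2\le27\,\eta^2\,4^{-k}A_{N_k}^{-2}.
\end{equation}
For $k=1$ this shows that $\sum\g_j^2\le\sum a_j^2\le7\eta^2$, so $\s\in(S)$.
The theorem of Denisov and Kupin is proved.

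It remains to check that $\s_s=0$; the factor $1/A_{N_k}$ in $L_k$ serves only
this purpose. We use a quantitative form of the classical fact that
$\int|\p_N|^2d\s_s\to0$ in the Szeg\H{o} class (cf.\ \cite[section 2.4]{Si}).
The number $\p_N^*(0)$ is the leading coefficient
$\prod_{j<N}(1-\g_j^2)^{-1/2}$ of $\p_N$, and
$\int\log|\p_N|\,dm\ge\log\p_N^*(0)$ because $\log|\p_N^*|$ is subharmonic.
By Jensen's inequality and \eqref{szego},
$$
\int_\bt|\p_N|^2\s'dm\ge\exp\int_\bt\log\big(|\p_N|^2\s'\big)dm
\ge\prod_{j\ge N}(1-\g_j^2)\ge1-\sum_{j\ge N}a_j^2 .
$$
Since $\int|\p_N|^2d\s=1$, it follows from this and \eqref{size} that
$$
\s_s(\bt)\le A_N^2\int_\bt|\p_N|^2d\s_s\le A_N^2\sum_{j\ge N}a_j^2 .
$$
By \eqref{tail}, the right-hand side tends to zero along $N=N_k$.
\end{proof}

The construction allows any sufficiently large $M_k$ at step $k$. We use this
freedom to obtain \cite[corollaries 3.1 and 3.2]{DK} with absolutely continuous
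measures.

\begin{corollary}\label{c1}
Let $F:\br_+\to\br_+$ be continuous, with $F(x)/x\to\infty$ as $x\to\infty$.
There are an absolutely continuous $\s\in(S)$ and $M_k\to\infty$ such that
$\int_\bt F(|\Phi_{M_k}|^2)\,d\s\to\infty$.
\end{corollary}

\begin{proof}
Take $\eta=1/4$. Then $\sum\g_j^2\le1/2$ however the $M_k$ are chosen, so
$|\Phi_n|^2=|\p_n|^2\prod_{j<n}(1-\g_j^2)\ge|\p_n|^2/2$. In the setting of
lemma \ref{l2}, let $E=\{z\in\bt:|\p_n(z)|^2\ge qB^2/2\}$. By \eqref{four} and
\eqref{q},
$$
qB^2\le\int_\bt|\p_n|^4d\s\le\frac{qB^2}2+B^2\int_E|\p_n|^2d\s .
$$
So $\int_E|\Phi_n|^2d\s\ge q/4$, and \eqref{high} implies
$$
\int_\bt F(|\Phi_n|^2)\,d\s\ge\frac q4\,
\inf\Big\{\frac{F(x)}x:\ x\ge\frac q4\,e^{L\sqrt n}\Big\}.
$$
At step $k$, choose $n=M_k$ so large that the right-hand side exceeds $k$.
\end{proof}

\begin{corollary}\label{c2}
Let $h:\bn\to\br_+$ tend to zero. There is a probability density $w$ on $[-1,1]$
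with $\int_{-1}^1(1-x^2)^{-1/2}\log w\,dx>-\infty$ whose orthonormal polynomials
satisfy
$$
\int_{-1}^1p_r^2\log|p_r|\,w\,dx\ge h(r)\sqrt r
$$
for infinitely many $r$.
\end{corollary}

\begin{proof}
Take all $M_k$ even. The measure $\s$ has real Schur parameters, so it is
invariant under conjugation. Its image under $e^{i\theta}\mapsto\cos\theta$ has
a density $w$ that satisfies the stated Szeg\H{o} condition. For $n=M_k=2r$,
Szeg\H{o}'s formula \cite[theorem 11.5]{Sz}, normalized for probability
measures, gives
$$
|p_r(\cos\theta)|=|P(e^{i\theta})|,\qquad
P=\lambda\,\frac{\p_n+\p_n^*}2,\qquad
\lambda=\Big(\frac2{1+\g_{n-1}}\Big)^{1/2}\ge1 .
$$
With $B=A_n$, we have $|P|\le\lambda B$ on $\bt$ and $P(1)=\lambda\p_n(1)$. By
lemma \ref{l1}, \eqref{high} and \eqref{q}, the integral in question is at least
$c_k\sqrt{2r}-1/2$. This exceeds $h(r)\sqrt r$ if $M_k$ is chosen large enough.
\end{proof}

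\begin{remark}\label{r-eq}
If $h$ decays slowly, in the sense that $h(n)\sqrt n\to\infty$, one can have
equality in \eqref{main} for all $k$. Choose $M_k$ so that also
$h(M_k)\sqrt{M_k}\ge\log A_{N_k}$. For $u\in[0,1]^{\bn}$, multiply the $a_j$ in
the $k$-th block by $u_k$ for every $k$, and call the resulting measure $\s^u$.
No $|a_j|$ or $A_j$ increases, so $\s^u$ is still an absolutely continuous
Szeg\H{o} measure. Put
$$
f_k(u)=\e_{M_k}(\s^u)-h(M_k)\sqrt{M_k}.
$$
Each moment of a measure, and each $\p_n$, depends continuously on finitely many
Schur parameters, so $f_k$ is continuous in the product topology. If $u_k=1$,
then $f_k(u)\ge0$, because the constant $q$ in \eqref{q} has not decreased. If
$u_k=0$, then $|\p_{M_k}|\le A_{N_k}$ on $\bt$, and so $f_k(u)\le0$. By the
Schauder--Tychonoff theorem, the map that sends each $u_k$ to the point of
$[0,1]$ nearest to $u_k-f_k(u)$ has a fixed point. The two sign conditions force
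all $f_k$ to vanish there.
\end{remark}

\end{document}
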